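\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An infinite $C_4$-free graph beyond Ruzsa's exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $c<(91-\sqrt{1337})/124=0.43899\dots$ we construct a graph on the positive integers, without cycles of length four, whose first $n$ vertices span a graph of minimum degree at least $n^c$ for all large $n$. Thus the exponent $\sqrt2-1$ is not optimal in the graph version of Erd\H os's problem on infinite Sidon sequences.
\end{abstract}

\maketitle

\section{Introduction}
A sequence $A$ of positive integers is called a $B_h[g]$ sequence if no integer is a sum of $h$ terms of $A$ in more than $g$ ways, order disregarded. The $B_2[1]$ sequences are the Sidon sequences. The counting function of a $B_h[g]$ sequence satisfies $A(n)\ll n^{1/h}$, and Erd\H os conjectured that for every $\eps>0$ some infinite Sidon sequence has $A(n)\gg n^{1/2-\eps}$.

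If $g$ is allowed to grow, the exponent $1/h$ can be approached. For instance, the greedy algorithm of Cilleruelo \cite{CiG} gives the exponent $g/(gh+h-1)$. For Sidon sequences the record is still Ruzsa's exponent $\sqrt2-1$ of 1998 \cite{Ru} (see \cite{Ta} for a recent account). The difficulty is to make sets of very different sizes compatible with each other.

The same difficulty appears for graphs. If $A$ is a Sidon sequence, the graph joining $x\ne y$ when $x+y\in A$ is {\it $C_4$-free}, that is, it has no cycle of length four. Given a graph $G$ on $\N$, let $G_n$ be the subgraph induced on $\{1,\dots,n\}$ and let $\delta(G_n)$ be its minimum degree. The graph version of Erd\H os's conjecture asks for a $C_4$-free graph with $\delta(G_n)\gg n^{1/2-\eps}$. The following two results, due respectively to Cilleruelo \cite{CiC} and to Conlon, Fox and Sudakov \cite{CFS}, match what is known for sequences.

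\smallskip
\noindent{\bf Theorem A.} {\it There is a $C_4$-free graph on $\N$ with $\delta(G_n)\ge n^{\sqrt2-1+o(1)}$.}

\smallskip
\noindent{\bf Theorem B.} {\it Every $C_4$-free graph on $\N$ has $\liminf_{n\to\infty}\delta(G_n)/\sqrt{n/\log n}<\infty$.}
\smallskip

Our purpose is to show that the exponent in Theorem A can be increased. Theorem \ref{main} provides a bipartite $C_4$-free graph with $\delta(G_n)\ge n^c$ for all large $n$, for any
$$c<c_0=\frac{91-\sqrt{1337}}{124}=0.43899\dots$$
The table lists the exponents for $A(n)$ and for $\delta(G_n)$, with the methods that give them.
$$\begin{array}{|l|l|l|}\hline
\text{Sidon sequences} & 1/3 & \text{Greedy algorithm}\\ \hline
\text{Sidon sequences} & \sqrt2-1=0.41421\dots & \text{Logarithms of primes \cite{Ru},\cite{CiS}}\\ \hline
B_2[g]\text{ sequences} & g/(2g+1) & \text{Modified greedy algorithm \cite{CiG}}\\ \hline
C_4\text{-free graphs} & \sqrt2-1=0.41421\dots & \text{Adaptation of the Sidon case \cite{CiC}}\\ \hline
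C_4\text{-free graphs} & c_0=0.43899\dots & \text{Six squares + residue classes, Theorem \ref{main}}\\ \hline
\end{array}$$

We do not reach the exponent $1/2$. Moreover our graph is not a sum graph, so we obtain no new bound for Sidon or $B_h[g]$ sequences.

The construction uses no logarithms and deletes nothing. It rests on a $C_4$-free graph modulo a prime $P$ in which two vertices with a common neighbour are at a squared Euclidean distance divisible by $P$. A small positive integer cannot be divisible by two large primes, so the graphs for different primes can be superposed. Reducing a positive definite form modulo a prime is the device behind the ovoids of Conway, Kleidman and Wilson \cite{CKW}. Graphs given by equations of the shape \eqref{adj} below are studied in general in \cite{LW}, and the first of those equations describes an affine part of the classical triality of the hyperbolic quadric in $\mathbb P^7$.

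\section{Sums of six squares}
For a vector $v=(v_1,\dots,v_7)$ we write $Q(v)=v_1^2+\dots+v_6^2$. The last coordinate does not appear in $Q$.

\begin{lem}\label{gadget}
For every prime $P\equiv1\pmod 4$ there is a bipartite graph $\Gamma_P$, whose sides are two copies of $\F_P^7$, such that
\begin{itemize}
\item[i)] $\Gamma_P$ has at least $P^{10}/216$ edges and all its degrees are at most $P^3$;
\item[ii)] if two distinct vertices $v,v'$ have a common neighbour, then $Q(v-v')=0$ and they differ in one of the first six coordinates;
\item[iii)] $\Gamma_P$ is $C_4$-free.
\end{itemize}
\end{lem}
\begin{proof}
Fix $\iota\in\F_P$ with $\iota^2=-1$. We describe $v\in\F_P^7$ by the linear coordinates
$$x=(v_1,v_2,v_3)+\iota(v_4,v_5,v_6),\qquad y=(v_1,v_2,v_3)-\iota(v_4,v_5,v_6),\qquad z=v_7,$$
in which $Q(v)=x\cdot y$. Let $\Omega\subset\F_P^3$ be the set of the vectors $a+\iota b$, where $a,b\in\Z^3$ have all their coordinates in $[0,\sqrt{P/6})$. For two different pairs $(a,b)$ and $(a',b')$ of this kind,
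$$\big((a-a')+\iota(b-b')\big)\cdot\big((a-a')-\iota(b-b')\big)=|a-a'|^2+|b-b'|^2\quad\text{in }\F_P,$$
and the integer on the right lies strictly between $0$ and $P$. Hence each $x\in\Omega$ comes from only one pair $(a,b)$, and $|\Omega|\ge(P/6)^3$. Writing $\bar x=a-\iota b$, we also get
\begin{equation}\label{aniso}
(x-x')\cdot(\bar x-\bar x')\neq0\qquad\text{for all distinct }x,x'\in\Omega.
\end{equation}

We join $(x,y,z)$ on the left side to $(s,t,w)$ on the right side when
\begin{equation}\label{adj}
x\in\Omega,\qquad y+t=x\times s,\qquad z+w=\bar x\cdot s,
\end{equation}
where $\times$ is the cross product. There are $|\Omega|P^7$ edges, and a neighbour of a given vertex is determined by its first component. This gives i).

If $(x,y,z)$ and $(x',y',z')$ are distinct neighbours of $(s,t,w)$, then $x\ne x'$ and $y-y'=(x-x')\times s$. Therefore $(x-x')\cdot(y-y')=0$. In the same way, two distinct neighbours $(s,t,w)$ and $(s',t',w')$ of $(x,y,z)$ satisfy $s\neq s'$ and $t-t'=x\times(s-s')$, so $(s-s')\cdot(t-t')=0$. This gives ii).

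Finally, the alternating sums of the equations \eqref{adj} around a cycle of length four would give
$$(x-x')\times(s-s')=0,\qquad(\bar x-\bar x')\cdot(s-s')=0,$$
with $x\ne x'$ and $s\ne s'$. By the first equation $s-s'$ is a nonzero multiple of $x-x'$, and then the second contradicts \eqref{aniso}.
\end{proof}

From now on each vertex $u$ has a {\it position} $\rho(u)\in\Z^7$, and we abbreviate the integer $Q(\rho(u)-\rho(u'))$ to $Q(u,u')$.

\begin{defn}
A set of vertices is a $Y$-cell if their positions are distinct and any two of these positions differ by less than $Y$ in each coordinate.
\end{defn}

Two vertices of a $Y$-cell satisfy $Q(u,u')<6Y^2$. The next lemma replaces each edge of a graph on cells by a piece of some $\Gamma_P$.

\begin{lem}\label{lift}
Let $Y$ be sufficiently large and let $V$ be a set of at most $Y^{10}$ vertices, partitioned into $Y$-cells. Let $H$ be a bipartite $C_4$-free graph on the set of cells, with maximum degree $\Delta$. Let $\mathcal Q$ be a set of at least $\Delta$ primes $P\equiv 1\pmod 4$ in $[3Y,6Y]$. Then there is a $C_4$-free graph $\widetilde H$ on $V$ such that
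\begin{itemize}
\item[i)] adjacent vertices lie in cells that are adjacent in $H$;
\item[ii)] if two distinct vertices $u,u'$ of the same cell have a common neighbour, then $Q(u,u')$ is a positive multiple of a prime in $\mathcal Q$;
\item[iii)] if $W(u)$ is the total number of vertices in the cells adjacent to the cell of $u$, and $W(u)\ge Y^{15/2}$, then $u$ has degree $\gg W(u)/Y^4$, with an absolute implied constant.
\end{itemize}
\end{lem}
\begin{proof}
By K\H onig's theorem, the edges of a bipartite graph of maximum degree $\Delta$ can be properly coloured with $\Delta$ colours. So we can give each edge $e$ of $H$ a prime $P_e\in\mathcal Q$ in such a way that edges with a common end get different primes. For each edge $e=CD$, with $C$ on the left side of $H$, choose $a_e,b_e\in\F_{P_e}^7$ uniformly at random, all choices being independent. Join $u\in C$ to $u^*\in D$ if the left vertex $\rho(u)+a_e$ and the right vertex $\rho(u^*)+b_e$ are adjacent in $\Gamma_{P_e}$.

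Property i) is clear. The positions in a cell are distinct modulo $P_e$. Hence, by Lemma \ref{gadget}, if two distinct vertices $u,u'$ in one end of $e$ have a common neighbour in the other end, then $Q(u,u')$ is a positive multiple of $P_e$. This proves ii).

Since $H$ is $C_4$-free, a cycle of length four in $\widetilde H$ would have two opposite vertices $u,u'$ in the same cell. If the other two vertices also share a cell, we get a cycle of length four in some $\Gamma_{P_e}$. If they do not, $Q(u,u')$ is a positive multiple of two different primes of $\mathcal Q$, although $Q(u,u')<6Y^2$. Both cases are impossible.

Two vertices in the two ends of $e$ are joined with probability at least $1/(216P_e^4)$. So the degree of $u$ has mean at least $\mu=W(u)/(216(6Y)^4)$. It is a sum of independent variables with values in $[0,(6Y)^3]$, one for each edge of $H$ at the cell of $u$. By Chernoff's inequality, it is smaller than $\mu/2$ with probability at most $\exp\big(-\mu/(8(6Y)^3)\big)$. If $W(u)\ge Y^{15/2}$, this is less than $Y^{-11}$. Therefore some choice of the $a_e,b_e$ satisfies iii) for all $u$.
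\end{proof}

\section{A new construction}
Our second ingredient is the incidence between integers and residue classes. On its own it already gives most vertices a degree of the order that appears in Theorem B. We include this observation because it explains the construction that follows.

\begin{prop}\label{most}
For every integer $q\ge2$ there is a $C_4$-free graph on $\N$ in which every vertex $x\le n$ not divisible by $q$ has degree at least $(2+o(1))\sqrt{n/(q\log n)}$ in $G_n$.
\end{prop}
\begin{proof}
List the residue classes $r\bmod p$, with $p$ prime, by increasing modulus, and attach the $m$-th class to the vertex $qm$. Join this vertex to every $x\le p^2$ that lies in the class and is not divisible by $q$. The graph is bipartite. It is $C_4$-free because two classes with moduli $p\le p'$ share at most one integer in $[1,p^2]$. A vertex $x\le n$ not divisible by $q$ has a neighbour in $G_n$ for each prime $p\ge\sqrt n$ such that $q\sum_{p'\le p}p'\le n$. By the prime number theorem there are $(2+o(1))\sqrt{n/(q\log n)}$ such primes.
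\end{proof}

The trouble lies with the residue classes, which stop receiving neighbours at $p^2$. To remedy this we blow up each integer and each class into a cube of $\Z^7$. When a class has run out of integers, we merge its cube with those of other classes of the same modulus into a larger cell, and Lemma \ref{lift} supplies new neighbours.

\begin{thm}\label{main}
For every $c<c_0=(91-\sqrt{1337})/124$ there is a bipartite $C_4$-free graph $G$ on $\N$ such that $\delta(G_n)\ge n^{c}$ for all sufficiently large $n$.
\end{thm}
\begin{proof}
Let $\theta=(\sqrt{1337}-21)/14=1.1117\dots$ be the positive root of $7\theta^2+21\theta=32$. Then
\begin{equation}\label{theta}
\frac{8+\theta}{\theta}-\frac{7(3+\theta)}4=1\qquad\text{and}\qquad c_0=\frac4{8+\theta}.
\end{equation}
Fix $0<\eps<1/10$ with $(4-\eps)/(8+\theta)>c$. Put $X_j=2^{j^2}$, so that $X_{j+1}=X_j^{1+o(1)}$ and $2^j=X_j^{o(1)}$. All levels below are at least $j_0$, where $j_0$ is sufficiently large in terms of $\eps$.

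\smallskip
{\bf Step 1. The blocks.} The vertices will be grouped in finite {\it blocks}, each of them with a {\it level}. For each $j\ge j_0$ there is a distinguished block $S_j$ of level $j$. Recursively, each block $B$ of level $i$ has one {\it child} of level $j$ for every $j\ge i+5$ with $j-i$ odd. This child is a new block, and $B$ is its {\it parent}. There are no other blocks. We {\it link} each child to its parent, and each block of level $j>j_0$ to $S_{j-1}$. By induction there are fewer than $2^j$ blocks of level at most $j$, and so fewer than $2^{j+1}$ links among them. Linked blocks have levels of opposite parity.

The graph of links is $C_4$-free. Indeed, let $D$ be a block of maximal level $j$ in a cycle of length four. Its neighbours in the cycle must be $S_{j-1}$ and its parent $B$, which has level at most $j-5$. The fourth block is linked to $S_{j-1}$, so it is $S_{j-2}$ or it has level $j$. But $S_{j-2}$ is not linked to $B$, and the only block of level $j$ linked to $B$ is $D$.

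\smallskip
{\bf Step 2. The vertices.} Each block has a set of {\it labels}. In a block of level $j$ each label is carried by $X_j^7$ vertices, whose positions form a translate of $\{1,\dots,X_j\}^7$. We call these vertices the {\it cube} of the label.

To each block $B$ of even level $i$ we give a set $\mathcal P_B$ of $\lceil X_i^{1-\eps}\rceil$ primes in $[X_i^\theta,2X_i^\theta]$. There are enough primes to make all these sets disjoint. The labels of $B$ are the residue classes $r\bmod p$ with $p\in\mathcal P_B$. For each $p\in\mathcal P_B$, we place the $p$ cubes of modulus $p$ disjointly in $\{1,\dots,X_i\lceil p^{1/7}\rceil\}^7$.

The labels of a block $L$ of odd level $j$ are the integers $1,\dots,m_L$. We distinguish three cases.
\begin{itemize}
\item[a)] $L=S_j$. We take $m_L=\lfloor X_j^{1+\theta-\eps}\rfloor$.
\item[b)] The parent of $L$ has level $i$ and $X_j\le X_i^\theta$. We call $L$ a {\it near} child and take $m_L=\lfloor X_i^\theta X_j^{1-\eps}\rfloor$.
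\item[c)] The parent $B$ of $L$ has level $i$ and $X_j>X_i^\theta$. We call $L$ a {\it far} child.
\end{itemize}
In cases a) and b) the cubes are placed arbitrarily. In case c) we put
\begin{equation}\label{YKT}
Y=\big\lceil X_j^{(3+\theta)/4}\big\rceil,\qquad K=\lfloor Y/X_j\rfloor^7,\qquad T=\big\lfloor X_j^{\theta-\eps}/K\big\rfloor\asymp X_j^{(7-3\theta)/4-\eps}.
\end{equation}
For each $p\in\mathcal P_B$ separately, we cut the set of vertices of $B$ with modulus $p$ into $Y$-cells by means of a grid of side $Y$. Let $C_1,\dots,C_M$ be all the cells so obtained. Using $X_i<X_j^{1/\theta}$ and \eqref{theta}, we get
$$M\ll X_i^{1-\eps}\Big(1+\frac{X_i^{7+\theta}}{Y^7}\Big)\ll X_j^{1-\eps/\theta},$$
so that $M\le X_j$. We take $m_L=MTK$. We split the labels of $L$ into $M$ intervals $I_1,\dots,I_M$ of length $TK$, and each interval into $T$ groups of $K$ labels. The $K$ cubes of a group are placed disjointly in $\{1,\dots,Y\}^7$, so that together they form a $Y$-cell.

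In all three cases
\begin{equation}\label{mL}
m_L\le X_j^{1+\theta-\eps}.
\end{equation}
Consequently every block of level $j$, even or odd, has at most $X_j^{8+\theta}$ vertices.

\smallskip
{\bf Step 3. The edges.} Each link joins a block $B$ of even level $i$ to a block $L$ of odd level $j$. We call the link {\it far} if $L$ is a far child of $B$, and {\it arithmetic} otherwise. For each link we define a number $Y$, a partition of $B\cup L$ into $Y$-cells and a bipartite $C_4$-free graph $H$ on these cells.

For a far link we take $Y$ as in \eqref{YKT}, and the cells described in Step 2. In $H$ we join each $C_\nu$ to the $T$ cells of the interval $I_\nu$. Thus $H$ is a disjoint union of stars.

For the arithmetic links, fix $B$. The blocks $L$ joined to $B$ by an arithmetic link are of two kinds. Fewer than $2^{i+1}$ of them have level at most $i+1$, and for these $m_L\le X_{i+1}^{1+\theta}$. The others are the near children of $B$. There are fewer than $i$ of them, and for these $m_L\le X_i^{2\theta-\eps}$. Since $\theta>1$, we can choose integers $t_{B,L}$ such that
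\begin{equation}\label{shifts}
\text{the sets }t_{B,L}+\{1,\dots,m_L\}\text{ are pairwise disjoint subsets of }[1,X_i^{2\theta}].
\end{equation}
For the link between $B$ and $L$ we take $Y=X_{\max(i,j)}$, and the cells are the cubes. In $H$ we join the cube of the integer $x$ to the cube of the class $r\bmod p$ when
$$x+t_{B,L}\equiv r\pmod p.$$
Two different classes of $B$ share at most one integer in $[1,X_i^{2\theta}]$, so $H$ is $C_4$-free.

Let $k=\max(i,j)$. In every case the maximum degree of $H$ is at most $X_k^{1-\eps/2}$. For a far link it equals $T$, and $(7-3\theta)/4<1$. For an arithmetic link it is at most $\max(|\mathcal P_B|,\,1+m_L/X_i^\theta)$. This is at most $X_k^{1-\eps+o(1)}$, by \eqref{mL} if $j\le i+1$ and by b) otherwise.

Since $Y\ge X_k$, the interval $[3Y,6Y]$ contains $\gg X_k/\log X_k$ primes $P\equiv1\pmod 4$. This is more than $2^{k+1}X_k^{1-\eps/2}$. Going through the links in order of increasing $k$, we can therefore give each link a set $\mathcal Q$ as required in Lemma \ref{lift}, with disjoint sets for different links. Also $|B\cup L|\le 2X_k^{8+\theta}\le Y^{10}$. We apply Lemma \ref{lift} to every link and define $G$ as the union of the graphs $\widetilde H$. The parity of the level shows that $G$ is bipartite.

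\smallskip
{\bf Step 4. $G$ is $C_4$-free.} Suppose that $G$ has a cycle of length four. By Step 1, two opposite vertices $u,u'$ of the cycle lie in the same block. The other two vertices lie in different blocks, because each $\widetilde H$ is $C_4$-free. So there are two different links $f,f'$, each of which gives $u$ and $u'$ a common neighbour.

We observe first that
\begin{equation}\label{notboth}
u\text{ and }u'\text{ do not lie in a common cell for both }f\text{ and }f'.
\end{equation}
Otherwise, let $Y$ and $Y'$ be the parameters of the two links. By Lemma \ref{lift} ii), $Q(u,u')$ would be a positive multiple of two different primes $P\ge3Y$ and $P'\ge3Y'$, whereas $Q(u,u')<6\min(Y,Y')^2$.

Suppose that $u,u'$ belong to a block $B$ of even level $i$, and let $p,p'$ be the moduli of their labels. A far link gives them a common neighbour only if they lie in the same cell $C_\nu$, and then $p=p'$. If $p=p'$, an arithmetic link gives them a common neighbour only if they lie in the same cube. So \eqref{notboth} forces $p\ne p'$, and both links are arithmetic. By \eqref{shifts}, the classes of $u$ and $u'$ then share two different integers in $[1,X_i^{2\theta}]$. This is impossible, since $pp'\ge X_i^{2\theta}$.

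Suppose now that $u,u'$ belong to a block $L$ of odd level $j$, and let $x,x'$ be their labels. Every cell of $L$ is a union of cubes, so $x\ne x'$ by \eqref{notboth}. The only block of level less than $j-1$ that can be linked to $L$ is its parent. We may therefore assume that $f'$ leads to a block of level at least $j-1$. Then $f'$ is arithmetic, and $x-x'$ is divisible by a prime $p'\ge X_{j-1}^\theta$ of that block. There are three possibilities for $f$.
\begin{itemize}
\item[i)] $f$ also leads to a block of level at least $j-1$. Then a second prime $p\ge X_{j-1}^\theta$ divides $x-x'$, and $|x-x'|\ge X_{j-1}^{2\theta}>m_L$.
\item[ii)] $L$ is a near child and $f$ leads to its parent, of level $i$. Then a second prime $p\ge X_i^\theta$ divides $x-x'$, and $|x-x'|\ge X_i^\theta X_{j-1}^\theta>m_L$.
\item[iii)] $f$ is a far link. Then $x$ and $x'$ lie in the same interval $I_\nu$, and $0<|x-x'|<X_j^{\theta-\eps}<p'$.
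\end{itemize}
Each of them gives a contradiction.

\smallskip
{\bf Step 5. The degrees.} We claim that every vertex $u$ of a block $D$ has at least
\begin{equation}\label{deg}
X_\ell^{4-\eps-o(1)}\qquad(\ell\to\infty)
\end{equation}
neighbours in a block $D'$ of level $\ell$, whenever $D'$ is a child of $D$, and also whenever $D'=S_\ell$ and $D$ has level $\ell+1$. We use Lemma \ref{lift} iii).

Assume that the link between $D$ and $D'$ is arithmetic, so that $Y=X_\ell^{1+o(1)}$. If $\ell$ is even, the cube of $u$ is adjacent to one cube for each prime of $\mathcal P_{D'}$. If $\ell$ is odd and the label of $u$ has modulus $p$, the cube of $u$ is adjacent to at least $\lfloor m_{D'}/p\rfloor$ cubes, where $m_{D'}$ is given by a) or b). In all cases the cube of $u$ is adjacent to at least $X_\ell^{1-\eps-o(1)}$ cubes. Thus $W(u)\ge X_\ell^{8-\eps-o(1)}\ge Y^{15/2}$, and \eqref{deg} follows.

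If the link is far, then $W(u)=TKX_\ell^7\asymp X_\ell^{7+\theta-\eps}$. This exceeds $Y^{15/2}$, because $15(3+\theta)/8<8<7+\theta-\eps$. Since $Y^4\asymp X_\ell^{3+\theta}$, we get $W(u)/Y^4\asymp X_\ell^{4-\eps}$. The claim is proved.

Finally, we number the vertices $1,2,3,\dots$ by increasing level. Let $n$ be large and let $k$ be the level of the vertex $n$. Then $n\le 2^kX_k^{8+\theta}$, and $G_n$ contains all the blocks of level less than $k$. Let $u$ be a vertex of $G_n$, of level $i\le k$. If $i\ge k-6$, we count its neighbours in $S_{i-1}$. If $i\le k-7$, its block has a child of level $k-2$ or $k-1$, and we count its neighbours there. By \eqref{deg},
$$\delta(G_n)\ge X_k^{4-\eps-o(1)}\ge n^{(4-\eps)/(8+\theta)-o(1)},$$
which is at least $n^c$ for large $n$.
\end{proof}

\end{document}
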